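# Hartree-Fock approximation for bosons: optimal error bounds for symmetry-adapted permanents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symmetry-projected sums of permanents have been found numerically to approximate Bose-Hubbard eigenstates well, for up to eight particles and with up to twenty configurations. We prove error bounds for these wave functions, for the repulsive model on any fixed connected lattice of $L$ sites at large particle number $N$. Two permanents approximate every low-lying eigenstate with norm error $\exp(-cN^{1/(L-1)})$, where $c$ is independent of the interaction strength. With $M$ permanents the error is $\exp[-c(MN)^{1/(L-1)}]$. A matching lower bound shows that this rate is optimal for states with exponentially decaying energy tails. At any fixed interaction strength, one projected permanent attains the rate in every nontrivial symmetry sector, and on a ring in every sector. One unprojected permanent can fail by an error that does not vanish as $N\to\infty$.

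## 1. Introduction

The Hartree-Fock approximation for $N$ bosons is built on the permanent state

$$\Phi=\hat a^\dagger_{\phi_1}\hat a^\dagger_{\phi_2}\cdots\hat a^\dagger_{\phi_N}|vac\rangle ,\tag{1}$$

whose orbitals need be neither orthogonal nor normalized. Such states were used for trapped bosons in Refs. [1, 2] and for lattice models in Ref. [3].

Que, Zhang, Song and Liu [4] combined them with variation after projection (VAP). A sum of $M$ permanents is projected onto a symmetry sector, and its orbitals are then optimized. Comparison with exact diagonalization for $N\le 8$ showed high overlaps in every sector they studied. The number of configurations grew with the repulsion: in one example they took $M=5,10,20$ for $U=3,6,16$.

This evidence gives no error bound. It does not say whether the accuracy survives as $N$ grows, or whether $M$ must grow with $N$ or $U$. Reference [4] closes by asking how well a combination of permanents can approximate a bosonic wave function.

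We answer these questions for the low-lying states of the repulsive Bose-Hubbard model on a fixed lattice. The error tends to zero faster than any power of $N$. Two configurations suffice, uniformly from free bosons to the Fock regime. With projection, one configuration usually suffices. We also determine the optimal worst-case dependence of the error on $M$ and $N$.

The closest rigorous approximations of bosonic eigenstates are Bogoliubov theory [5], its expansion to all orders [6], and the exponential decay of the number of excitations [7]. They require the mean-field scaling, which here means $U=O(1/N)$, and they do not concern permanents. Reduced number fluctuations in a double well were proved in Ref. [8]. Our main new ingredient is a factorization of the low-lying eigenstates that remains accurate under arbitrarily strong number squeezing (Lemma 4 and the proof of Theorem 1).

Three tools are borrowed. The weighted estimates follow Agmon [9]. Extracting a polynomial from a perturbed product of linear forms is an idea of Shpilka [10] and Kumar [11], which Aralov et al. [12] applied to photonic state preparation. The lower bound uses Warren's counting of sign patterns [13].

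Section 2 states and proves the bounds. Section 3 applies them to the lattices of Ref. [4] and shows that the projection is needed. Section 4 discusses the limitations.

## 2. Approximation scheme

We take $L\ge3$ sites, put $d=L-1$, and consider

$$\hat H=\sum_{x,y}t_{xy}\hat a_x^\dagger\hat a_y+\frac U2\sum_x\hat n_x(\hat n_x-1),\qquad U\ge0 .\tag{2}$$

The matrix $t$ is real and symmetric. Its off-diagonal entries are nonpositive and define a connected graph. Its diagonal is an arbitrary potential.

Let $G$ be any group of site permutations preserving $t$. For an irreducible unitary representation $D^{(\gamma)}$ of dimension $d_\gamma$, set

$$\hat P_{ij}=\frac{d_\gamma}{|G|}\sum_{\hat g\in G}D^{(\gamma)*}_{ij}(\hat g)\,\hat g .$$

A *sector* is the range of an orthogonal projector $\hat P=\hat P_{ii}$. The VAP states of Ref. [4] with $M$ configurations are $\sum_jw_j\hat P_{ij}\Phi$, where $\Phi$ is a sum of $M$ permanents. Our upper bounds need only $\hat P\Phi$, and our lower bound allows all weights $w_j$.

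The letters $c$ and $C$ denote positive constants that depend only on $t$ and may change from line to line. **They never depend on $N$, $U$ or $M$.** We assume $N\ge C$ throughout.

We identify the state $\Psi=\sum_n\psi(n)|n\rangle$ with the form (homogeneous polynomial)

$$\Psi(z)=\langle\bar z^{\otimes N}|\Psi\rangle=\sum_n\psi(n)\sqrt{N!/n!}\;z^n,\qquad z\in\mathbb C^L ,$$

in multi-index notation. Permanents are then exactly the products of $N$ linear forms, and $G$ permutes the variables. The Hilbert space has dimension $\mathcal D\le(N+1)^d$. The average of $|\Psi(z)|^2$ over the unit sphere is $\|\Psi\|^2/\mathcal D$, so

$$\sup_{|z|=1}|\Psi(z)|\le\|\Psi\|\le\sqrt{\mathcal D}\sup_{|z|=1}|\Psi(z)| .\tag{3}$$

Finally, define

$$u=U+1/N,\qquad \omega=\sqrt{Nu},\qquad \tau=\sqrt{N/u}.$$

Thus $\omega\ge1$, $\omega\tau=N$ and $\omega=u\tau$. The scale $\omega$ is the plasma frequency, and $\tau$ measures the variance of the site occupations. The Rabi, Josephson and Fock regimes [14] correspond to $\tau\sim N$, $1\ll\tau\ll N$ and $\tau\lesssim1$.

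Let $E_0$ be the ground state energy. For $J\ge1$, let $\mathcal W_J$ be the span of the eigenstates with energy at most $E_0+\omega J+uJ^2$, and let $\hat\Pi_J$ project onto it. Lemma 2 below shows that, for $C\le J\le N$, this window contains at least $cJ^d$ levels of each sector.

### 2.1. Main results

Write $\kappa=(MN)^{1/d}$.

**Theorem 1 (all interaction strengths).** *Let $2\le M\le N^{d-1}$. For every $U\ge0$, every unit vector in $\mathcal W_{c\kappa}$ lies within distance $e^{-c\kappa}$ of a sum of $M$ permanents.*

The theorem therefore covers a number of levels proportional to $MN$ in every sector. If the target lies in a sector, projecting the approximant can only reduce the error.

**Theorem 2 (one configuration).** *Suppose that the sector belongs to a nontrivial representation, or that $G$ is transitive on the sites. Let $\kappa_1=\min(N^{1/d},\tau)$ and assume $\kappa_1\ge C\log N$. Then every unit vector of the sector in $\mathcal W_{c\kappa_1}$ lies within distance $e^{-c\kappa_1}$ of $\hat P\Phi$ for a single permanent $\Phi$.*

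For $U\le N^{1-2/d}$ we have $\kappa_1\ge N^{1/d}/\sqrt2$. At any fixed $U$, $\kappa_1$ is likewise of order $N^{1/d}$.

These bounds control the quantities computed in Ref. [4]. Let $\Psi$ be a lowest state of a sector, with energy $E_\gamma$, and let a VAP state lie within $\eta\le1/2$ of it. After normalization, its squared overlap with $\Psi$ is at least $1-\eta^2$, and its one-particle density matrix is correct to $CN\eta$. The spectrum of $\hat H$ has width at most $CuN^2$, so the infimum of the VAP energy satisfies

$$0\le E_{\rm VAP}-E_\gamma\le CuN^2\eta^2 .\tag{4}$$

To state optimality, fix a constant $J_0$ such that $\mathcal W_{J_0}$ contains the lowest states of every sector. Let $\mathcal C$ be the set of unit vectors of a given sector with

$$\|(1-\hat\Pi_J)\Psi\|\le e^{-J}\quad\text{for all }J\ge J_0 .$$

Let $\mathcal E_M$ be the supremum over $\mathcal C$ of the distance to the VAP states with $M$ configurations.

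**Theorem 3 (optimality).** *For every sector, every $U\ge0$ and $2\le M\le cN^{d-1}$,*

$$e^{-C(MN)^{1/d}}\le\mathcal E_M\le e^{-c(MN)^{1/d}} .\tag{5}$$

*Moreover, $\mathcal W_{C\kappa}$ contains a unit vector of the sector at distance at least $N^{-C}$ from all VAP states with $M$ configurations. Both lower bounds also hold for $M=1$.*

So neither the error nor the size of the window in Theorem 1 can be improved, except in the constants.

### 2.2. Number and phase fluctuations

We first expand around the Gross-Pitaevskii orbital, without approximation.

**Lemma 1.** *There are a $G$-invariant unit vector $\varphi$ with $\varphi_x\ge c$ and a number $E_H$ such that*

$$\hat H-E_H=\hat A+\hat B,\qquad \hat A=\sum_{x,y}h_{xy}\hat a_x^\dagger\hat a_y,\qquad \hat B=\frac U2|\nu|^2 .\tag{6}$$

*Here $\nu_x=\hat n_x-N\varphi_x^2$, and $cQ\le h\le CQ$ with $Q=1-|\varphi\rangle\langle\varphi|$.*

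*Proof.* Minimize $\langle v|t|v\rangle+\frac{NU}2\sum_x|v_x|^4$ over unit vectors. Replacing $v$ by its componentwise modulus does not increase this functional, so there is a nonnegative minimizer $\varphi$. It satisfies $h\varphi=0$, where $h=t+NU\,{\rm diag}(\varphi^2)-\mu$ and $\mu$ is the Lagrange multiplier. Explicitly,

$$\sum_{y\ne x}|t_{xy}|\varphi_y=(t_{xx}+NU\varphi_x^2-\mu)\varphi_x .$$

At a site where $\varphi$ is largest, the bracket is at most $C$. It is therefore at most $C$ at every site. Hence $\varphi_y\le C\varphi_x$ for neighboring sites, and connectivity gives $\varphi_x\ge c$. The identity

$$\langle v|h|v\rangle=\sum_{x<y}|t_{xy}|\varphi_x\varphi_y\left|\frac{v_x}{\varphi_x}-\frac{v_y}{\varphi_y}\right|^2$$

now yields $cQ\le h\le CQ$.

The functional at $v$ exceeds its minimum by $\langle v|h|v\rangle+\frac{NU}2\sum_x(|v_x|^2-\varphi_x^2)^2$. The nonnegative minimizer is thus unique, and hence invariant. Completing the square in the interaction gives (6). ∎

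Let $\hat N_+=\sum Q_{xy}\hat a_x^\dagger\hat a_y$ count the particles outside $\varphi$. Then $c\hat N_+\le\hat A\le C\hat N_+$, and $\hat A$ commutes with $\hat N_+$. With $\tilde a_x=\hat a_x-\varphi_x\hat a_\varphi$ we have

$$\nu_x=Z_x+X_x+X_x^\dagger,\qquad Z_x=\tilde a_x^\dagger\tilde a_x-\varphi_x^2\hat N_+,\qquad X_x=\varphi_x\tilde a_x^\dagger\hat a_\varphi .\tag{7}$$

The operator $Z_x$ conserves $\hat N_+$, and $X_x$ raises it by one. Each of $Z_x^2$, $X_x^\dagger X_x$ and $X_xX_x^\dagger$ is at most $N(\hat N_++1)$. Thus $|\nu|^2\le CN(\hat A+1)$, and together with (6) this gives

$$u|\nu|^2\le C(\hat A+\hat B+1).\tag{8}$$

**Lemma 2.** *For each integer $1\le J\le cN$, every sector contains at least $J^d$ levels of $\hat A+\hat B$ below $C(\omega J+uJ^2)$.*

*Proof.* By Lemma 1,

$$\langle\Psi|\hat A|\Psi\rangle\le C\sum_{x<y}\|(\hat a_x/\varphi_x-\hat a_y/\varphi_y)\Psi\|^2 .$$

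Since $|\sqrt{n_x}/\varphi_x-\sqrt N|\le C|\nu|/\sqrt N$, we obtain

$$\langle\Psi|\hat A+\hat B|\Psi\rangle\le CN\sum_{n\sim n'}|\psi(n)-\psi(n')|^2+Cu\sum_n|\nu|^2|\psi(n)|^2 ,\tag{9}$$

where $n\sim n'$ means that the configurations differ by moving one particle.

Put $s=\lceil\sqrt{\tau/J}\,\rceil$, and choose a configuration $n^\circ$ with $|n^\circ-N\varphi^2|_\infty<1$. There are at least $J^d$ integer vectors $j$ with zero sum, strictly increasing entries and $|j|\le CJ$. For each, take the trial function

$$\psi_j(n)=\max\bigl(0,\;s-|n-n^\circ-4sj|_\infty\bigr).$$

Its support has $|\nu|\le CJs\le C(\sqrt{J\tau}+J)$, so it contains no negative occupations when $J\le cN$. By (9), its energy is at most

$$C(N/s^2+uJ^2s^2)\le C(\omega J+uJ^2).$$

The supports of the functions $\hat g\psi_j$ are at mutual distance at least two, so $\hat H$ does not couple them. They span $J^d$ copies of the regular representation of $G$. The min-max principle in each sector finishes the proof. ∎

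Since $\hat A+\hat B\ge0$, this proves the level count stated above. It also gives $E_0-E_H\le C(\omega+u)$. An eigenstate in $\mathcal W_J$ therefore has an eigenvalue $E$ of $\hat A+\hat B$ with

$$E+1\le C(\omega J+uJ^2).\tag{10}$$

**Lemma 3.** *Let $\Psi\in\mathcal W_J$ be a normalized eigenstate. For $\lambda\in\mathbb R^L$ with $|\lambda|\le1$,*

$$\|e^{\lambda\cdot\nu}\Psi\|\le e^{CJ+C\tau|\lambda|^2}.\tag{11}$$

*If $J\le\tau$, then also*

$$\|e^{c\hat N_+/\omega}\Psi\|\le e^{CJ}.\tag{12}$$

*Proof.* For a Hermitian operator $S$, let $\langle\cdot\rangle_s$ be the normalized expectation in $e^{sS}\Psi$. Then

$$E={\rm Re}\,\langle e^{sS}(\hat A+\hat B)e^{-sS}\rangle_s,\qquad \frac{d}{ds}\log\|e^{sS}\Psi\|=\langle S\rangle_s .$$

First take $S=\lambda\cdot\nu$ and $0\le s\le1$. Conjugation leaves $\hat B$ unchanged. The Hermitian part of the conjugated $\hat A$ has matrix $h_{xy}\cosh[s(\lambda_x-\lambda_y)]$. Hence $\langle\hat A+\hat B\rangle_s\le E+CN|\lambda|^2$. Equations (8) and (10) give

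$$\langle|\nu|^2\rangle_s\le C(\tau J+J^2+\tau^2|\lambda|^2).$$

By the Cauchy-Schwarz inequality, $\langle S\rangle_s\le C(J+\tau|\lambda|^2)$. Integration proves (11).

Next take $S=\hat N_+$ and $0\le s\le c/\omega$. Now $\hat A$ is unchanged. By (7), $\nu_x$ becomes $V+iV'$, with $V,V'$ Hermitian and $iV'=\sinh(s)(X_x-X_x^\dagger)$. The Hermitian part of its square is

$$V^2-V'^2\ge-Cs^2N(\hat N_++1).$$

Thus $E\ge\langle\hat A\rangle_s-CUNs^2\langle\hat N_++1\rangle_s$. As $UN\le\omega^2$, a small enough $c$ gives $\langle\hat N_+\rangle_s\le C(E+1)$. The integral over $s$ is at most $C(J+J^2/\tau)\le CJ$. ∎

We need two consequences. Taking $\lambda$ to be plus or minus a coordinate vector in (11) gives

$$\|\mathbf 1_{\{|\nu|_\infty>r\}}\Psi\|\le2L\,e^{CJ+C\tau-r}.\tag{13}$$

For $|z|=1$ we have $\|e^{-s\hat N_+}\bar z^{\otimes N}\|^2=[1-(1-e^{-2s})|Qz|^2]^N$. So for $J\le\tau$, Eq. (12) gives

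$$|\Psi(z)|\le e^{CJ-c\tau|Qz|^2}.\tag{14}$$

### 2.3. Factorization of the low-lying states

Let $\ell(z)=\varphi\cdot z$, so that $\ell^N$ is the condensate. When $\tau\ll N$, number squeezing makes $\ell^N$ a poor reference state. The remedy is to divide out a Fock monomial containing all but about $\tau$ of the particles. The quotient turns out to be a condensate with few excitations.

**Lemma 4.** *Let $k$ be an integer with $1\le k\le c\tau$. There are a $G$-invariant product $Y$ of $N$ linear forms and a linear form $b\in\{z_1,\ell\}$, with $\ell\,b^{\lceil cN\rceil}$ dividing $Y$, that have the following property. Every unit vector in $\mathcal W_J$, $1\le J\le k$, lies within $N^Ce^{CJ-ck}$ of $YF/b^k$ for some form $F$ of degree $k$.*

*Proof.* The states $YF/b^k$ form a linear space. It suffices to treat an eigenstate $\Psi$, since superposing eigenstates costs at most a factor $\sqrt{\mathcal D}$. We fix a small constant $\beta$, then a large constant $\Lambda$, and finally the constant in $k\le c\tau$.

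If $\Lambda\tau>N/4$, take $Y=\ell^N$ and $b=\ell$. The component of $\Psi$ with $\hat N_+\le k$ has the required form. Since $\omega<4\Lambda$, Eq. (12) bounds the rest. From now on, assume $\Lambda\tau\le N/4$.

*Step 1: division by a monomial.* Let $e_1$ be the first coordinate vector, and define

$$m_x^*=\lfloor(N-\Lambda\tau)\varphi_x^2\rfloor,\qquad Y=z^{m^*}\ell^{\,N-\sum_xm_x^*},\qquad b=z_1,$$

$$m=m^*-ke_1,\qquad T=N-\sum_xm_x,\qquad \delta=(N-T)\varphi^2-m .$$

The product $Y$ is invariant and has the stated divisor. The shift by $k$ makes $YF/b^k=z^m\ell^{T-k}F$. For large $\Lambda$,

$$\Lambda\tau\le T\le2\Lambda\tau\le N/2,\qquad |\delta|\le Ck\le\beta T,\qquad n-m=T\varphi^2+\delta+\nu .$$

Let $\Psi^\flat$ be the restriction of $\Psi$ to $|\nu|\le\beta T$. If $2\beta\le\min_x\varphi_x^2$, all these configurations have $n\ge m$. Hence

$$\Psi^\flat(z)=(z/\varphi)^mR(z),$$

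where $R$ is a form of degree $T$ and $z/\varphi$ is taken componentwise. By (13), for large $\Lambda$,

$$\|\Psi-\Psi^\flat\|\le Ce^{CJ-\tau}.\tag{15}$$

*Step 2: combining the number and phase bounds.* For $\zeta=\lambda+i\theta\in\mathbb C^L$, put

$$f(\zeta)=\sum_{|\nu|\le\beta T}\psi(n)\sqrt{N!/n!}\;\varphi^ne^{\zeta\cdot\nu},\qquad \rho(\theta)=|Q(\varphi e^{i\theta})| .$$

The function $\rho$ is at most one and is 1-Lipschitz. The Cauchy-Schwarz inequality gives $|f(\zeta)|\le\|e^{\lambda\cdot\nu}\Psi^\flat\|$. Together with (11), (14) and (15), this yields

$$|f(\zeta)|\le e^{\beta T|\lambda|}\quad\text{for all }\lambda,\tag{16}$$

$$|f(\zeta)|\le e^{CJ+C\tau|\lambda|^2}\quad\text{for }|\lambda|\le1,\tag{17}$$

$$|f(i\theta)|\le Ce^{CJ-c\tau\rho(\theta)^2}.\tag{18}$$

We claim that, for $|\lambda|\le1$ and with constants independent of $\Lambda$,

$$|f(\zeta)|\le Ce^{CJ+C\tau|\lambda|^2-c\tau\rho(\theta)^2}.\tag{19}$$

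Write $\rho=\rho(\theta)$ and fix a small constant $\alpha$. If $|\lambda|\ge\alpha\rho$, the claim follows from (17). If $\lambda=0$, it is (18). Otherwise consider $\xi\mapsto f(i\theta+\xi\lambda/|\lambda|)$ on the half-disc $|\xi|\le\rho/2$, ${\rm Re}\,\xi\ge0$.

On the diameter, (18) bounds this function by $Ce^{CJ-c\tau\rho^2/4}$. On the arc, (17) bounds it by $e^{CJ+C\tau\rho^2/4}$. The harmonic measure of the arc at $\xi=|\lambda|$ is

$$(4/\pi)\arctan(2|\lambda|/\rho)\le3\alpha .$$

The logarithm of the modulus is subharmonic, so it is at most the harmonic-measure average of these boundary bounds (the two-constants theorem [15]). For small $\alpha$ this proves (19).

*Step 3: the quotient is concentrated near $\varphi$.* Write a unit vector with nonzero components as $z_x=\varphi_xe^{\zeta_x}$. Then

$$R(z)=f(\zeta)\,e^{\zeta\cdot(T\varphi^2+\delta)}.$$

The normalization $\sum_x\varphi_x^2e^{2\lambda_x}=1$ implies

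$$-\lambda\cdot\varphi^2=\frac12\sum_x\varphi_x^2(e^{2\lambda_x}-1-2\lambda_x)\ge c_0\min(|\lambda|^2,|\lambda|)\tag{20}$$

for a constant $c_0>0$. We require $\beta\le c_0/4$.

For $|\lambda|>1$, Eqs. (16) and (20) give $|R(z)|\le e^{-c_0T/2}$. For $|\lambda|\le1$, use (19), (20) and

$$|\delta||\lambda|\le\tfrac12c_0T|\lambda|^2+|\delta|^2/(2c_0T).$$

When $\Lambda$ is large, the remaining term $-\frac12c_0T|\lambda|^2$ dominates $C\tau|\lambda|^2$. Also $|Qz|\le\rho+2|\lambda|$. In both cases, and by continuity on the whole unit sphere,

$$|R(z)|\le C\exp\bigl(CJ+Ck^2/\tau-c\tau|Qz|^2\bigr).\tag{21}$$

Since $m=(N-T)\varphi^2-\delta$ and $N-T\ge N/2$, Eq. (20) similarly gives

$$|(z/\varphi)^m|=e^{\lambda\cdot m}\le e^{Ck^2/\tau}.\tag{22}$$

*Step 4: truncation.* Expand $R=\sum_{j=0}^TR_j$, where $R_j$ is $\ell^{T-j}$ times a form of degree $j$ in $Qz$. By homogeneity in $\ell$ and in $Qz$, the maximum of $|R_j|$ on the sphere is attained where $|Qz|^2=j/T$.

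Moreover, $R_j(z)$ is a Fourier coefficient of $y\mapsto R(\ell(z)\varphi+e^{iy}Qz)$. So (21) and $T\le2\Lambda\tau$ imply

$$\sup_{|z|=1}|R_j(z)|\le C\exp(CJ+Ck^2/\tau-cj).$$

The terms with $j\le k$ sum to $\ell^{T-k}$ times a form of degree $k$, as required. By (3) and (22), the other terms contribute to $\Psi^\flat$ a vector of norm at most $N^C\exp(CJ+Ck^2/\tau-ck)$. Choosing $k/\tau$ below a small constant absorbs $Ck^2/\tau$. Adding (15) completes the proof. ∎

### 2.4. Construction of the permanents

The next lemma is a variant of the construction in Refs. [10–12].

**Lemma 5.** *Let $b\ne0$ be a linear form and $F$ a form of degree $k$. Put $r=\binom{k+d-1}{d-1}\le(k+1)^{d-1}$. Then $F=\sum_{i=1}^rF_i$, where each $b^k+\varepsilon F_i$ is a product of $k$ linear forms for every $\varepsilon\in\mathbb C$.*

*Proof.* Choose coordinates $(b,w)$ with $w\in\mathbb C^d$. Powers of linear forms span the forms of degree $k$ in $w$, so there is a basis $v_1^k,\dots,v_r^k$. Differentiation shows that the $v_i^j$ span the forms of degree $j$, for every $j\le k$. Expanding $F$ in powers of $b$ thus gives $F=\sum_iF_i(b,v_i)$. Every complex form in two variables factors into linear forms. ∎

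Let $I$ be a set of indices, and let $Y$ be a product of $N$ linear forms divisible by $b^{k|I|}$. By Lemma 5,

$$\Phi_I(\varepsilon)=Y\prod_{i\in I}\Bigl(1+\varepsilon\frac{F_i}{b^k}\Bigr)=Y+\varepsilon\,\frac{Y}{b^k}\sum_{i\in I}F_i+O(\varepsilon^2)\tag{23}$$

is a single permanent.

*Proof of Theorem 1.* Let $k=\lfloor c_1\kappa\rfloor$, with $c_1$ small. We distinguish two cases, using another small constant $c_2$.

If $\tau\le c_2k$, put $m_x=\lceil N\varphi_x^2-k/L\rceil$. By (13), discarding the configurations with some $n_x<m_x$ changes a normalized eigenstate in $\mathcal W_J$ by at most $2Le^{CJ-k/(2L)}$. What remains is $z^mF$, where $F$ has degree $k'=N-\sum_xm_x\in(k-L,k]$. Set $b=z_1$ and $Y=z^mz_1^{k'}$.

If $\tau>c_2k$, apply Lemma 4 with a degree $k'=\lfloor c_3k\rfloor$, where $c_3$ is small.

In either case, for $J\le k'$, each unit vector in $\mathcal W_J$ lies within $N^Ce^{CJ-ck}$ of a state $X=YF/b^{k'}$. Here $k'\le k$, and $b^{\lceil cN\rceil}$ divides $Y$ with a constant that does not shrink with $c_1$.

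Apply Lemma 5 to $F$. Split its $r$ indices into $M-1$ sets $I_\alpha$ of size at most $\lceil r/(M-1)\rceil$. Since $\kappa\le N$,

$$k'|I_\alpha|\le k+2^dk^d/M\le(c_1+2^dc_1^d)N .$$

For small $c_1$, Eq. (23) applies to every $I_\alpha$, and

$$X=\lim_{\varepsilon\to0}\frac1\varepsilon\Bigl[\sum_{\alpha=1}^{M-1}\Phi_{I_\alpha}(\varepsilon)-(M-1)Y\Bigr].$$

The expression under the limit is a sum of $M$ permanents. Take $J$ to be a sufficiently small multiple of $\kappa$, and then take $\varepsilon$ small. The factor $N^C$ is absorbed because $\kappa\ge N^{1/d}$. ∎

*Proof of Theorem 2.* Take $k=\lfloor c_1\kappa_1\rfloor$, with $c_1$ so small that Lemma 4 applies and $Lkr\le cN$. For $J$ a small multiple of $k$, the target lies within $e^{-c\kappa_1}$ of a state $X=YF/b^k$. It therefore lies at least as close to $\hat PX$. It remains to write $\hat PX$ as a limit of projected single permanents.

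In a nontrivial sector, $\hat PY=0$ because $Y$ is invariant. With $I=\{1,\dots,r\}$, Eq. (23) gives

$$\hat PX=\lim_{\varepsilon\to0}\hat P\,\Phi_I(\varepsilon)/\varepsilon .$$

The projector thus does the work of the second permanent.

Now let the sector be trivial and $G$ transitive. Then $\varphi$ is uniform. The linear forms $\Delta_x=(Qz)_x$ are permuted transitively and sum to zero. Put $a=F(\varphi)/b(\varphi)^k$. The form $F-ab^k$ vanishes at $\varphi$, so it equals $\sum_x\Delta_xF'_x$ with forms $F'_x$ of degree $k-1$.

Write $Y=\ell Y'$, and choose $\hat g_x\in G$ with $\hat g_x\Delta_x=\Delta_1$. Set $b_x=\hat g_xb$ and $F^{(x)}=\hat g_x(\ell F'_x)$. Since $Y'$ is invariant and $\hat P\hat g_x=\hat P$,

$$\hat PX=\hat P\Bigl[aY+Y'\Delta_1\sum_xF^{(x)}/b_x^k\Bigr].\tag{24}$$

Decompose each $F^{(x)}$ by Lemma 5, using the linear form $b_x$. Invariance and $Lkr\le cN$ ensure that $\prod_xb_x^{kr}$ divides $Y'$. Hence

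$$\Phi(\varepsilon)=Y'(\Delta_1+\varepsilon a\ell)\prod_{x=1}^L\prod_{i=1}^r\bigl(1+\varepsilon F_i^{(x)}/b_x^k\bigr)$$

is a permanent. Its constant term $Y'\Delta_1$ is annihilated by $\hat P$. Its linear term is the bracket in (24). Therefore $\hat P\Phi(\varepsilon)/\varepsilon\to\hat PX$. ∎

### 2.5. Lower bound

We use Warren's theorem [13] in the following form. If $s\ge p$, then $s$ real polynomials of degree at most $n$ in $p$ variables take at most $(4ens/p)^p$ sign patterns in $\{+,-\}^s$.

*Proof of Theorem 3.* The upper bound follows by applying Theorem 1 to $\hat\Pi_{c\kappa}\Psi$ and then projecting.

For the lower bounds, note that the components of a VAP state $\Omega$ are polynomials of degree $N+1$ in $p=2(MNL+d_\gamma)$ real parameters. These states form a cone. Take $J=C\kappa\le N$. By Lemma 2, the sector contains a normalized lowest state $\Psi_0$ and orthonormal vectors $\chi_1,\dots,\chi_{2p}\in\mathcal W_J$ orthogonal to it.

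Put $q=22(N+1)$ and $\eta=1/(q\sqrt{2p})$. Consider the $q^{2p}$ vectors

$$\chi=\eta\sum_ij_i\chi_i,\qquad j_i\in\{1,\dots,q\},$$

all of norm at most one. Suppose that for each of them some $\Omega$ satisfies $|{\rm Re}\langle\chi_i|\Omega\rangle-\eta j_i|<\eta/2$ for all $i$. Then the $2pq$ polynomials

$${\rm Re}\langle\chi_i|\Omega\rangle-\eta(j+\tfrac12),\qquad 1\le i\le2p,\quad1\le j\le q,$$

take at least $q^{2p}$ sign patterns. Warren's theorem gives $q^{2p}\le[8e(N+1)q]^p$, which is false because $8e<22$.

Some grid vector $\chi$ therefore differs from every $\Omega$ by at least $\eta/2\ge N^{-C}$ in one of these coordinates. Normalizing $\chi$ proves the statement about $\mathcal W_{C\kappa}$.

By rescaling, $\Psi_0+e^{-J}\chi$ has distance at least $e^{-J}\eta/2$ from the cone. Its norm lies between $1$ and $\sqrt2$, and after normalization it belongs to $\mathcal C$. Hence $\mathcal E_M\ge e^{-J}\eta/(2\sqrt2)\ge e^{-C\kappa}$. ∎

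## 3. Case studies

### 3.1. $\mathbb Z_2$ and $\mathrm D_4$ symmetry

The trapped open chain and the open square lattice of Ref. [4] satisfy our assumptions, with $L$ the total number of sites. Their symmetry groups are not transitive.

Theorem 1 shows that two configurations approximate the lowest state of each sector with error $\exp(-cN^{1/(L-1)})$, uniformly in $U\ge0$. At fixed $U$, Theorem 2 reduces this to one configuration for the odd-parity sector of the chain and for the four nontrivial representations of $\mathrm D_4$.

### 3.2. $\mathrm D_L$ symmetry

On the ring, $\mathrm D_L$ is transitive, so Theorem 2 covers every sector. At fixed $U$, one projected permanent per sector gives the whole repulsive Yrast line. By (4), the energy error is at most $\exp(-c_UN^{1/(L-1)})$ for large $N$, where $c_U>0$ may depend on $U$. No condition on the filling is needed.

### 3.3. A digression: the projection is needed

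The ring also shows that $M=2$ cannot be replaced by $M=1$ in Theorem 1.

**Proposition 4.** *On the five-site ring at $U=0$, let $\Psi_N$ be the normalized lowest state with zero quasi-momentum and odd reflection parity. Its distance to the set of permanents is bounded away from zero as $N\to\infty$.*

In contrast, Theorem 2 approximates $\Psi_N$ by one projected permanent with error $e^{-cN^{1/4}}$.

*Proof.* With unit hopping, the Bloch modes $w_{\pm1}$ and $w_{\pm2}$ have excitation energies $(5-\sqrt5)/2$ and $(5+\sqrt5)/2$. Let $\alpha_1$ and $\alpha_2$ be the differences between the occupations of opposite momenta. The sector requires $(\alpha_1,\alpha_2)\ne(0,0)$ and $\alpha_1+2\alpha_2\equiv0\pmod5$. The energy is lowest only for $\pm(2,-1)$, with no further excitations. Thus

$$\Psi_N\propto\ell^{N-3}F,\qquad F=w_1^2w_{-2}-w_{-1}^2w_2 .$$

The cubic $F$ is irreducible, since it has degree one in $w_2$ with coprime coefficients.

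Suppose that permanents $\Phi_N$ satisfy $\|\Phi_N-\Psi_N\|\to0$ along a subsequence. Evaluate them at $z=\varphi+w/\sqrt N$ with $w\perp\varphi$. There $|z|^N\le e^{|w|^2/2}$, so (3) and the normalization of $\Psi_N$ give

$$\Phi_N(\varphi+w/\sqrt N)\to F(w)/2$$

locally uniformly in $w$.

By Hurwitz's theorem, applied on a line through the origin, the left side has zeros tending to $w=0$. It is a product of affine functions, so each of these zeros lies on a hyperplane of zeros. A subsequence of these hyperplanes converges to a hyperplane on which $F$ vanishes. This contradicts irreducibility. ∎

### 3.4. $\mathrm C_L$ symmetry: a ring with flux

A flux $\vartheta$ makes the hopping complex, with one-particle energies $-2\cos[(2\pi q+\vartheta)/L]$. For $|\vartheta|<\pi$, the uniform orbital is the nondegenerate ground state of $t$. The conclusion of Lemma 1 then holds with uniform $\varphi$ and $h=t+2\cos(\vartheta/L)$.

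The reality and sign of $t$ were used only to prove that lemma. Theorems 1–3 therefore hold for this model, with constants uniform on compact subsets of $|\vartheta|<\pi$. Since $\mathrm C_L$ is transitive, Theorem 2 applies at every quasi-momentum. This includes the flux-dependent ground state energy from which Ref. [4] extracts the superfluid response.

## 4. Conclusions and discussions

We have proved that symmetry-adapted permanents become exact for the low-lying states of the repulsive Bose-Hubbard model on a fixed lattice. Two permanents, with $2NL$ parameters in a space of dimension of order $N^{L-1}$, suffice at every interaction strength. At fixed $U$, one projected permanent suffices in the sectors covered by Theorem 2. Equation (5) gives the optimal worst-case rate.

The results have four limitations.

(i) The constants depend on the lattice and have not been optimized. The bounds concern large $N$ at fixed $L$. They give no numerical guarantee for the dilute examples of Ref. [4], or in the thermodynamic limit.

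(ii) We bound the best variational state and do not prove that the greedy algorithm finds it. Our approximants rely on cancellation at small $\varepsilon$ and may need high numerical precision. The exponential cost of permanents is not an obstacle at fixed $L$, since the Gram matrices have rank at most $L$ and such permanents can be computed in polynomial time [16].

(iii) The lower bound concerns a class of low-energy states. A particular eigenstate may be approximated better.

(iv) Attractive interactions and the polaron model are not covered. We also leave open whether one configuration suffices for the ground state when $G$ is not transitive, or in the Fock regime.
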